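\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title[Factorizations in $SL(2,\Z)$ and their Stein fillings]{Factorizations
in $SL(2,\Z)$ and the smooth topology of their Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a genus 1 Lefschetz fibration over the disk is determined by
the diffeomorphism type of its total space relative to the boundary, provided
the fractional Dehn twist coefficient of its monodromy is at most 1. In this
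range, which includes all fibrations with three singular fibers, inequivalent
factorizations in $SL(2,\Z)$ therefore always give inequivalent Stein
fillings. We also find two fillings with four singular fibers that are
homeomorphic but not diffeomorphic, and we answer a question of Auroux.
\end{abstract}

\maketitle

\section{Introduction}

A factorization of a mapping class $\phi$ into right-handed Dehn twists along
non-separating curves gives a Lefschetz fibration over the disk, whose total
space is a Stein filling of the open book with monodromy $\phi$
\cite{AkOz,LP}. Hurwitz moves do not affect the filling, and one would like to
know how much of the factorization the filling remembers. When the page is
planar, the fibration can be recovered from holomorphic curves \cite{Wendl},
but this method does not extend to pages of positive genus.

The first case to consider is the torus with one boundary component, which
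amounts to studying factorizations in $SL(2,\Z)$. An element can have many
Hurwitz classes of factorizations \cite{Deg}, though only finitely many
\cite{Or}; with more boundary components there are infinite families
\cite{BV,Yasui}. Auroux \cite{Au} showed that the fillings can differ as well,
already with three or four singular fibers: in his main example their first
homology groups are $0$ and $\Z/2$. He also found inequivalent fibrations that
homology groups do not tell apart, and left open whether their total spaces
are different.

Our main result, Theorem \ref{thm:main}, replaces these examples by a general
statement. Suppose that the fractional Dehn twist coefficient $c(\phi)$ is at
most $1$. Then {\em two factorizations of $\phi$ are Hurwitz equivalent if and
only if their total spaces are diffeomorphic relative to the boundary}. When
$b_2^+=0$, a homeomorphism is enough. The hypothesis places no bound on the
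number of singular fibers. It holds automatically when there are at most
three, and it holds for the main example of \cite{Au}, where $c(\phi)=1$.

When $b_2^+=1$ the smooth structure does carry more information than the
topology. In \S\ref{s:exotic} we give two simply connected fillings of one
open book, with four singular fibers each, which are {\em homeomorphic but not
diffeomorphic}. If the maps are required to be the identity on the boundary,
then three singular fibers suffice, and this is the minimum. Exotic Stein
fillings with $b_2=2$ are known \cite{AY}, but to our knowledge these are the
first with fibers of genus 1 and connected boundary. In \S\ref{s:torsion} we
return to the simply connected fillings in Examples 4.3 and 4.5 of \cite{Au}.
We show that they are pairwise non-homeomorphic, with no condition at the
boundary, which answers the question raised there.

The proof of the main result passes through rational surfaces. A normal form
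due to Orevkov \cite{Or} lets us close up all the fillings coming from
factorizations of $\phi$ by a single cap, obtaining blow-ups of toric surfaces.
A diffeomorphism between two fillings then yields two toric models of one
surface. These are related by elementary transformations, by a theorem of
Hacking, Keating and Lutz \cite{HK}, and elementary transformations are Hurwitz
moves. The dictionary between toric models and torus fibrations is standard;
see \cite{Sy,EF,HK,Mandel}. The passage from diffeomorphisms to exceptional
curves is the mechanism behind Friedman's theorem that diffeomorphic
anticanonical pairs are deformation equivalent \cite[Theorem 5.14]{Fr15}. Our
exotic pair rests on a phenomenon observed in \cite{Fr13}: the reflection in a
class of square $-2$ need not preserve the ample cone. For the related
question of whether a fillable open book of genus 1 admits a factorization at
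all, see Lisca \cite{Lisca}.

We have not been able to remove the hypothesis $c(\phi)\le 1$, nor to show that
it is necessary. Our argument needs the filling to embed in a rational surface,
so it says nothing when $b_2^+\ge 2$.

\section{Monodromy factorizations and toric surfaces}

\subsection{Factorizations and their fillings}
We follow the notation of \cite{Au}. Let
$\Gamma=\langle a,b\,|\,aba=bab\rangle$ be the mapping class group of a torus
with one boundary component. Put $\Delta=aba$, so that $\delta=\Delta^4$ is the
boundary twist. The Dehn twist $\tau_u=\tau_{p,q}$ along the curve in a
primitive class $u=(p,q)$ acts on $\Z^2$ by
$$T_u(v)=v+\det(u,v)\,u,$$
and $a=\tau_{1,0}$, $b=\tau_{0,1}$. An element of $\Gamma$ is determined by
its matrix and its exponent sum. A {\em factorization} $\F$ of $\phi$ is a
tuple of such twists with product $\phi$. We write $\sim$ for Hurwitz
equivalence, which does not include global conjugation.

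Let $M(\F)$ be the total space of the corresponding Lefschetz fibration. Its
boundary is the open book $Y_\phi$ with monodromy $\phi$. This identification
is canonical up to isotopy, because the group of diffeomorphisms of the page
fixing its boundary has contractible components. A map between two fillings is
{\em relative to the boundary} if it restricts to the identity of $Y_\phi$.
Hurwitz equivalent factorizations give fillings which are Stein deformation
equivalent relative to the boundary. Killing one non-separating curve makes
the fundamental group of the page cyclic, so for non-empty $\F$ the group
$\pi_1(M(\F))$ is the quotient of $\Z^2$ by the vanishing cycles.

The group $\Gamma$ acts on the universal cover of the circle of rays in
$\R^2$, whose points we call {\em lifted rays}. The twist $\tau_u$ fixes the
lifts of $\pm u$ and moves the other lifted rays clockwise, while $\Delta$ is
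the clockwise rotation by a quarter turn. The {\em fractional Dehn twist
coefficient} $c(\phi)$ is the clockwise translation number of $\phi$, measured
in full turns. For instance $c(\delta a^j)=1$ for all $j\in\Z$.

\subsection{Toric factorizations}
For $n\in\Z$ let
$$g(n)=a^n\Delta^{-1}\in\Gamma,\qquad\text{with matrix }\mm{n&-1\\1&0}.$$
Given integers $\mathbf n=(n_1,\dots,n_k)$, define vectors by
\begin{equation}\label{eq:rays}
u_0=(0,-1),\qquad u_1=(1,0),\qquad u_{i-1}+u_{i+1}=n_iu_i .
\end{equation}
Then $\det(u_i,u_{i+1})=1$, and $G_i=g(n_1)\cdots g(n_i)$ maps $(u_0,u_1)$ to
$(u_i,u_{i+1})$. It moves a lift of $u_1$ counterclockwise by the sum of the
angles between consecutive vectors $u_1,\dots,u_{i+1}$. Hence $G_k=\delta^{-1}$
if and only if the sequence closes up after exactly one turn. In that case
$u_1,\dots,u_k$ are the rays of a smooth complete fan, and we say that
$\mathbf n$ {\em is a fan}.

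Let $\mathbf m=(m_1,\dots,m_k)$ be non-negative integers and put
$d_i=n_i+m_i$. Since $G_{i-1}aG_{i-1}^{-1}=\tau_{u_i}$, we have
\begin{equation}\label{eq:partial}
g(d_1)\cdots g(d_i)=\tau_{u_1}^{m_1}\cdots\tau_{u_i}^{m_i}\,G_i .
\end{equation}
So if $\mathbf n$ is a fan we obtain a factorization
\begin{equation}\label{eq:toric}
\F(\mathbf n,\mathbf m):\qquad
\delta\, g(d_1)\cdots g(d_k)=\tau_{u_1}^{m_1}\cdot\ldots\cdot\tau_{u_k}^{m_k}.
\end{equation}
We call it a {\em toric factorization of type} $\mathbf d=(d_1,\dots,d_k)$. Its
product depends only on $\mathbf d$.

\begin{lemma}\label{l:three}
Suppose that the vanishing cycles of a factorization of $\phi$ can be oriented
so that they turn weakly counterclockwise, by a total angle less than $2\pi$.
Then the factorization is conjugate to a toric one, and $c(\phi)\le 1$. This
applies to every factorization with at most three factors.
\end{lemma}

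\proof
Choose a smooth complete fan containing the given vectors, number its rays
starting from the first vanishing cycle, and change basis so that
\eqref{eq:rays} holds. The element $g(d_1)\cdots g(d_k)$ moves a lifted ray
counterclockwise, so $c(\phi)\le 1$ by \eqref{eq:toric}. For the last
statement, orient each vanishing cycle so that the angle from the previous one
lies in $[0,\pi)$.
\endproof

For the converse we use two results of Orevkov \cite[Theorem 1 and Corollary
3]{Or}. Suppose that $\phi=W\Delta^{-p}$, where $W$ is a positive word in $a,b$
and $p\ge 0$. Then every factorization of $\phi$ is Hurwitz equivalent to one
obtained as follows: mark some letters of $W$ so that the unmarked letters
multiply to $\Delta^p$, and replace each marked letter $x$ by $AxA^{-1}$, where
$A$ is the product of the unmarked letters preceding it. Moreover, if $\phi$ is
represented by a positive word, then all its factorizations are Hurwitz
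equivalent.

\begin{proposition}\label{p:normal}
Suppose that $c(\phi)\le 1$ and that $\phi$ is not conjugate to $\delta a^j$
with $j\ge 0$. After conjugating $\phi$, there is a sequence $\mathbf d$ such
that every factorization of $\phi$ is Hurwitz equivalent to a toric
factorization of type $\mathbf d$.
\end{proposition}

\proof
Put $\psi=\delta^{-1}\phi$, so that $c(\psi)\le 0$. Suppose that $\psi$ moves
no lifted ray counterclockwise. Then $c(\psi)=0$, and $\psi$ fixes a lifted
ray. A hyperbolic element with a fixed lifted ray moves other lifted rays in
both directions. So $\psi$ is conjugate to $a^j$ with $j\ge 0$, which we have
excluded.

Thus $\psi$ moves some lifted ray counterclockwise. We may take this ray to be
rational, and after a conjugation it is a lift of $(1,0)$. Join it to its
image by a counterclockwise chain of at least three primitive vectors, in
which consecutive vectors have determinant $1$. This gives integers
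$d_1,\dots,d_k$, with $k\ge2$, such that $g(d_1)\cdots g(d_k)$ agrees with
$\psi$ on our lifted ray. Therefore $\psi=g(d_1)\cdots g(d_k)\,a^j$ for some
$j$, and a further conjugation absorbs $a^j$ into $g(d_1)$. Permuting the $d_i$
cyclically also conjugates the product, and
$$g(x)\,g(y)=g(x+1)\,g(1)\,g(y+1).$$
Using these two operations we can arrange that $k\ge 4$ and all $d_i\ge 0$.

Now $\phi=W\Delta^{-(k-4)}$ with $W=a^{d_1}b^{d_2}a^{d_3}\cdots$. Mark $m_i$
letters in the $i$-th block of $W$ and put $n_i=d_i-m_i$. The unmarked letters
multiply to $\Delta^{k-4}$ exactly when $G_k=\delta^{-1}$, and Orevkov's
factorization is then $\F(\mathbf n,\mathbf m)$.
\endproof

\subsection{Rational surfaces}
A {\em Looijenga pair} $(Z,D)$ is a smooth rational projective surface with an
anticanonical cycle of rational curves $D=D_1+\dots+D_k$. An {\em interior
exceptional curve} is a $(-1)$-curve which is not a component of $D$; it meets
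$D$ once. A pair is toric if and only if its Picard number is $k-2$
\cite[Lemma 2.7]{Fr15}.

A fan $\mathbf n$ defines a toric surface whose boundary components have
self-intersections $-n_i$. Blow up $m_i$ distinct points of the $i$-th
component, away from the nodes, and let $D_i$ be its proper transform. We call
the resulting pair $Z(\mathbf n,\mathbf m)$. Such a presentation of a pair is a
{\em toric model}.

If $u_j=-u_i$, the toric surface is ruled, with the $i$-th and $j$-th boundary
components as sections. An {\em elementary transformation} of the toric model
replaces an exceptional curve meeting $D_i$ by the other component of its
fiber, which meets $D_j$. We use the following theorem
\cite[Proposition 3.27]{HK}: after blowing up nodes of $D$ finitely many times,
any two toric models of a Looijenga pair are connected by elementary
transformations.

\begin{lemma}\label{l:models}
If a Looijenga pair with numbered boundary components has toric models with
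data $(\mathbf n,\mathbf m)$ and $(\mathbf n',\mathbf m')$, then
$\F(\mathbf n,\mathbf m)\sim\F(\mathbf n',\mathbf m')$.
\end{lemma}

\proof
Blowing up nodes adds rays of multiplicity zero to both fans. Number the new
cycle starting from a node which lies over $D_k\cap D_1$. The position of the
corresponding cone inside the cone $(u_0,u_1)$ depends only on the sequence of
blow-ups. Hence restoring the normalization \eqref{eq:rays} conjugates both
factorizations by the same element, and it suffices to treat a single
elementary transformation.

Passing to its inverse if necessary, we may assume that $i<j$ and
$$m_i'=m_i-1,\quad n_i'=n_i+1,\qquad m_j'=m_j+1,\quad n_j'=n_j-1 .$$
By \eqref{eq:rays}, $u'_{i+1}=u_{i+1}+u_i=T_{u_i}(u_{i+1})$. It follows that
$u'_l=T_{u_i}(u_l)$ for $i\le l\le j$. Next,
$u'_{j+1}=(n_j-1)u_j-(u_{j-1}+u_i)=u_{j+1}$, so the remaining rays are
unchanged. Thus one factor $\tau_{u_i}=\tau_{u_j}$ has moved to the right
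across the intermediate factors, conjugating each of them. This is a sequence
of Hurwitz moves.
\endproof

The next statement is a version of the almost toric description of a blow-up
\cite[\S5.4]{Sy}. What matters for us is that the cap and its attaching map
depend only on $\mathbf d$.

\begin{proposition}\label{p:cap}
Let $\phi=\delta\,g(d_1)\cdots g(d_k)$. There is a compact oriented 4-manifold
$P$ with boundary $-Y_\phi$, containing oriented spheres $D_1,\dots,D_k$, with
the following property. For every toric factorization
$\F=\F(\mathbf n,\mathbf m)$ of type $\mathbf d$, there is an
orientation-preserving diffeomorphism
$$M(\F)\cup_{Y_\phi}P\;\cong\; Z(\mathbf n,\mathbf m)$$
which takes these spheres to the boundary components. It identifies
$H_2(M(\F))$ with the orthogonal complement of the classes $[D_i]$.
\end{proposition}

\proof
Capping off the fibers of $M(\F)$ adds a copy of $D^2\times D^2$ and gives a
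fibration $\hat M$ by closed tori. Parametrize the boundary of the base
clockwise by $\R/k\Z$, with the reference fiber over $0$. Then
$$\partial\hat M=(\R\times T^2)\,/\,(t,x)\sim(t+k,\phi x).$$
Put $v_i=g(d_1)\cdots g(d_{i-1})(1,0)$, extended by $v_{i+k}=\phi v_i$. Take a
collar $\partial\hat M\times[0,1]$. In its outer boundary, collapse the circles
of direction $v_i$ over each interval $(i-1,i)$, and the whole torus over each
integer. Since $\det(v_i,v_{i+1})=1$, the result is a smooth manifold $Q$. It
retracts onto a cycle of spheres $D_i$, which are oriented by the vectors
$v_i$. Let $P$ be the union of $Q$ and $D^2\times D^2$. The latter is a
2-handle attached to $Q$ along a curve which goes once around the cycle. So $P$
is simply connected, and the $[D_i]$ form a basis of $H_2(P)$. None of this
depends on $\F$.

Now move the $m_i$ critical values with vanishing cycle $u_i$ close to the
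interval $(i-1,i)$, and join them to the outer boundary by disjoint cuts.
Trivialize the fibration over the complement of the cuts. By
\eqref{eq:partial},
\begin{equation}\label{eq:vi}
v_i=T_{u_1}^{m_1}\cdots T_{u_{i-1}}^{m_{i-1}}(u_i),
\end{equation}
so in this trivialization the circle collapsed over $(i-1,i)$ is $u_i$. Away
from the cuts we therefore have the moment map of the toric surface with fan
$\mathbf n$.

Near each cut there is one nodal fiber, whose vanishing cycle is the collapsed
circle. This is the local model for blowing up a point of the boundary divisor.
Indeed, blow up $\C^*\times\C$ at $(1,0)$ and let $S^1$ rotate the second
factor. The modulus of the first coordinate and the moment map define a torus
fibration, whose only nodal fiber passes through the isolated fixed point. The
orbits are the vanishing cycles, they collapse along the proper transform of
$\C^*\times 0$, and the exceptional curve is the thimble over the cut. This
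gives the required diffeomorphism.

The last assertion follows from the exact sequence
$$0=H^1(P)\to H_2(M(\F))\to H_2(Z(\mathbf n,\mathbf m))\to H^2(P).$$
\endproof

Let $w_1,\dots,w_r$ be the vectors $u_i$, each repeated $m_i$ times, and let
$E_1,\dots,E_r$ be the corresponding exceptional curves. By the proposition,
the numbers $\mu_j=x\cdot E_j$ identify $H_2(M(\F))$ with the lattice of
relations $\sum\mu_jw_j=0$, and
\begin{equation}\label{eq:form}
x\cdot x=\sum_{i<j}\mu_i\mu_j\det(w_i,w_j)-\sum_j\mu_j^2 .
\end{equation}
To see this, note that $x+\sum\mu_jE_j$ comes from the toric surface, where its
square is twice the signed area of the polygon with sides $\mu_jw_j$.

\section{The main theorem}

\begin{theorem}\label{thm:main}
Let $\F$ and $\F'$ be factorizations of an element $\phi\in\Gamma$ with
$c(\phi)\le 1$. The following are equivalent:
\begin{enumerate}
\item $\F$ and $\F'$ are Hurwitz equivalent;
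\item $M(\F)$ and $M(\F')$ are Stein deformation equivalent relative to the
boundary;
\item $M(\F)$ and $M(\F')$ are diffeomorphic relative to the boundary.
\end{enumerate}
If $b_2^+(M(\F))=0$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $M(\F)$ and $M(\F')$ are homeomorphic relative to the boundary.
\end{enumerate}
\end{theorem}

We need two criteria for a homology class to contain an exceptional curve.
From now on the points blown up in $Z(\mathbf n,\mathbf m)$ are very general.
Then no curve is disjoint from $D$, since such a curve would impose a
multiplicative relation on the coordinates of these points (cf.\
\cite[\S4]{GHK}). By the adjunction formula, an irreducible curve of negative
square is then a component of $D$ or an interior exceptional curve. We record a
consequence.
\begin{itemize}
\item[$(*)$] If $e$ is effective, $e^2<0$, and $e\cdot D_i\ge 0$ for all $i$,
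then there is an interior exceptional curve $C$ with $e\cdot C<0$, and $e-C$ is
effective.
\end{itemize}
Indeed, some component $C$ of a divisor representing $e$ has $e\cdot C<0$, and
this forces $C^2<0$. Here and below the zero class counts as effective.

\begin{lemma}\label{l:smooth}
Let $Z=Z(\mathbf n,\mathbf m)$, and let $e\in H_2(Z)$ be the class of a
smoothly embedded sphere with $e^2=-1$, $e\cdot D=1$, and $e\cdot D_i\ge 0$ for
all $i$. Then $e$ is the class of an interior exceptional curve.
\end{lemma}

\proof
Fix a K\"ahler form on $Z$. In a closed symplectic 4-manifold with canonical
class $K$, a class with $e^2=K\cdot e=-1$ which contains a smoothly embedded
sphere also contains a symplectically embedded one; see \cite{Li} and
\cite[Lemma 3.5]{LL}. Such a class has a possibly reducible holomorphic
representative for every tame almost complex structure, and two distinct such
classes have non-negative intersection number \cite{McDuff}.

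Since $K=-D$, this applies to $e$. So $e$ is effective, and $(*)$ gives an
interior exceptional curve $C$ with $e\cdot C<0$. Hence $e=[C]$.
\endproof

The second criterion is a form of the known fact that the generic ample cone is
determined numerically unless $D$ is negative definite; cf.\ \cite{Fr13,GHK}.

\begin{lemma}\label{l:numerical}
Let $Z=Z(\mathbf n,\mathbf m)$ and $Z'=Z(\mathbf n',\mathbf m')$, and let
$\gamma:H_2(Z')\to H_2(Z)$ be an isometry with $\gamma[D_i']=[D_i]$ for all
$i$. If the matrix $(D_i\cdot D_j)$ is not negative definite, then $\gamma$
takes classes of interior exceptional curves to classes of interior exceptional
curves.
\end{lemma}

\proof
By the Perron--Frobenius theorem there is a real class $H=\sum h_iD_i$ with all
$h_i>0$ and $H\cdot D_i\ge 0$. It is nef, and it is positive on every
irreducible curve not contained in $D$. The same holds for $H'=\sum h_iD'_i$.

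Let $E'\subset Z'$ be an interior exceptional curve, and put $e=\gamma[E']$.
Riemann--Roch gives $h^0(e)+h^0(K-e)\ge 1$, while
$(K-e)\cdot H=-D\cdot H-e\cdot H<0$. So $e$ is effective, and by $(*)$ there is
an interior exceptional curve $C$ with $e\cdot C<0$ and $e-C$ effective.

For the same reason $\gamma^{-1}[C]$ is effective. It has negative intersection
with the irreducible curve $E'$, so $\gamma^{-1}[C]-E'=\gamma^{-1}(C-e)$ is
effective too. The degrees of these two differences with respect to $H$ and
$H'$ are non-negative and opposite, hence zero. So both differences are
represented by effective divisors supported on the boundary:
$$e-C=\sum p_iD_i,\qquad C-e=\sum q_iD_i,\qquad p_i,q_i\ge 0 .$$
The effective divisor $\sum(p_i+q_i)D_i$ is null-homologous, hence zero, and
$e=[C]$.
\endproof

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are clear. If
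$\phi$ is conjugate to $\delta a^j$ with $j\ge0$, then (1) always holds, by
Orevkov's result on positive words. Otherwise, by Proposition \ref{p:normal}, we
may assume that $\F=\F(\mathbf n,\mathbf m)$ and
$\F'=\F(\mathbf n',\mathbf m')$ are toric of the same type $\mathbf d$. They
have the same length $r$, namely the exponent sum of $\phi$. Let $Z$ and $Z'$
be the corresponding surfaces.

Assume (3). Extending the diffeomorphism by the identity of the cap $P$ of
Proposition \ref{p:cap}, we get a diffeomorphism $Z'\to Z$ which preserves the
boundary components. Let $e_1,\dots,e_r\in H_2(Z)$ be the classes of the images
of the exceptional curves of the toric model of $Z'$. By Lemma \ref{l:smooth}
they are classes of interior exceptional curves of $Z$.

The same conclusion holds if we assume (4) and $b_2^+(M(\F))=0$. In that case
we get a homeomorphism $Z'\to Z$. The matrix $(D_i\cdot D_j)$ is not negative
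definite, since otherwise the orthogonal complement $H_2(M(\F))$ would contain
a class of positive square. So Lemma \ref{l:numerical} applies.

In both cases the $r$ curves are disjoint, because $e_i\cdot e_j=0$ for
$i\ne j$, and exactly $m'_i$ of them meet $D_i$. Contracting them gives a pair
of Picard number $k-2$, whose boundary components have self-intersections
$-d_i+m_i'=-n'_i$. This is the toric pair with fan $\mathbf n'$. Thus $Z$ has
toric models with data $(\mathbf n,\mathbf m)$ and $(\mathbf n',\mathbf m')$,
and $\F\sim\F'$ by Lemma \ref{l:models}.
\end{proof}

Together with Lemma \ref{l:three}, this gives:

\begin{corollary}\label{c:three}
Two factorizations of the same element of $\Gamma$ into at most three Dehn
twists are Hurwitz equivalent if and only if their total spaces are
diffeomorphic relative to the boundary.
\end{corollary}

\begin{remark}
A factorization in $\Gamma\simeq B_3$ also describes a braided symplectic
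surface in the 4-ball, whose double branched cover is $M(\F)$; see
\cite[Remark 3.2]{Au}. An ambient isotopy fixing the boundary lifts to the
double covers. So when $c(\phi)\le1$, two such surfaces which are smoothly
isotopic relative to the boundary come from Hurwitz equivalent factorizations.
\end{remark}

\section{Exotic examples with three or four singular fibers}\label{s:exotic}

We now show that condition (4) of Theorem \ref{thm:main} is weaker than the
others in general. We use a theorem of Boyer \cite[Theorem 0.7 and Proposition
0.8]{Boyer}. Let $M$ and $M'$ be compact, smooth, simply connected 4-manifolds
with the same boundary $Y$, a rational homology sphere. Then $H_1(Y)$ is the
discriminant group of both intersection forms, and every isometry
$H_2(M)\to H_2(M')$ which induces the identity of $H_1(Y)$ is realized by a
homeomorphism relative to the boundary.

Suppose in addition that $H_2(M)=\Z h$, and put $N=|h\cdot h|$. There is an
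isomorphism
$$\chi_M:H_1(Y)\to\Z/N,\qquad \chi_M(\partial E)=E\cdot h\quad
\text{for }E\in H_2(M,Y).$$
It is well defined up to sign, and it identifies the linking form with a
standard one. So if $M'$ has the same intersection form as $M$, then
\begin{equation}\label{eq:unit}
\chi_{M'}=\lambda\,\chi_M\quad\text{with}\quad \lambda^2\equiv 1 \pmod N .
\end{equation}
By Boyer's theorem, $M$ and $M'$ are homeomorphic relative to the boundary if
and only if $\lambda\equiv\pm1$.

\begin{proposition}\label{p:exotic3}
The two factorizations
$$\F=\tau_{1,1}\cdot\tau_{-3,1}\cdot\tau_{3,-2}\qquad\text{and}\qquad
\F'=\tau_{1,2}\cdot\tau_{2,1}\cdot\tau_{2,-1}$$
of $\delta\, b^{-10}a$ have simply connected total spaces which are
homeomorphic, but not diffeomorphic, relative to the boundary. There is no such
pair with fewer than three singular fibers.
\end{proposition}

\proof
Both products have exponent sum $3$, and their matrices are
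\begin{align*}
\mm{0&1\\-1&2}\mm{4&9\\-1&-2}\mm{7&9\\-4&-5}&=\mm{1&1\\10&11},\\
\mm{-1&1\\-4&3}\mm{-1&4\\-1&3}\mm{3&4\\-1&-1}&=\mm{1&1\\10&11}.
\end{align*}
In each case the vanishing cycles generate $\Z^2$, so the total space is simply
connected. When oriented counterclockwise, they satisfy
\begin{align*}
3\,(1,1)+5\,(-3,1)+4\,(3,-2)&=0,\\
4\,(1,2)+5\,(-2,-1)+3\,(2,-1)&=0.
\end{align*}
By \eqref{eq:form}, both intersection forms are $\langle 10\rangle$. The only
square roots of $1$ modulo $10$ are $\pm1$, so the total spaces are
homeomorphic relative to the boundary.

The triples of intersection numbers of $\F$ and $\F'$, in the sense of
\cite[\S5]{Au}, are $(4,5,3)$ and $(3,5,4)$. They are minimal and are not
cyclic permutations of each other, so $\F\not\sim\F'$ by
\cite[Corollary 5.4]{Au}. By Corollary \ref{c:three}, there is no
diffeomorphism relative to the boundary.

With at most two singular fibers, $H_2$ is zero or is generated by a sphere of
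square $-2$. So $b_2^+=0$, and the last statement follows from Theorem
\ref{thm:main}.
\endproof

If the boundary is ignored, these two manifolds are diffeomorphic. The
reflection $(p,q)\mapsto(p+q,-q)$ takes the vanishing cycles of $\F$ to those of
$\F'$ in reverse order, so the fibrations are complex conjugate in the sense of
\cite[Lemma 4.4]{Au}. One more singular fiber breaks this symmetry.

\begin{proposition}\label{p:exotic4}
The total spaces of
$$\G=\tau_{1,2}\cdot\tau_{1,1}\cdot\tau_{-3,1}\cdot\tau_{3,-2}
\qquad\text{and}\qquad
\G'=\tau_{1,2}\cdot\tau_{1,2}\cdot\tau_{2,1}\cdot\tau_{2,-1}$$
are simply connected Stein fillings of the same contact 3-manifold. They are
homeomorphic, even relative to the boundary, but there is no diffeomorphism
between them.
\end{proposition}

\proof
The two manifolds are obtained from $M(\F)$ and $M(\F')$ by attaching a
2-handle along the same framed knot. So they are simply connected and
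homeomorphic relative to the boundary. The first two vanishing cycles of $\G'$
coincide, and their thimbles form a sphere of square $-2$. We show that
$M(\G)$ contains no smoothly embedded sphere of square $\pm2$.

One Hurwitz move turns $\G$ into the factorization with vanishing cycles
$$w_1=(1,1),\quad w_2=(0,1),\quad w_3=(-3,1),\quad w_4=(3,-2),$$
which satisfies the hypothesis of Lemma \ref{l:three}. Let $Z\supset M(\G)$ be
the corresponding surface, with exceptional curves $E_1,\dots,E_4$. The
relations among the $w_j$ are
$$\mu=(3t,\ s,\ s+5t,\ s+4t),\qquad s,t\in\Z,$$
and \eqref{eq:form} gives $x\cdot x=2t(6s+5t)$. So there is no class of square
$2$. Up to sign, the only class of square $-2$ is the class $x$ with
$\mu=(3,-1,4,3)$.

Suppose that $x$ contains a smooth sphere. The Dehn twist along this sphere is
a diffeomorphism of $Z$ supported in $M(\G)$, and it acts on homology by
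$y\mapsto y+(y\cdot x)x$. It takes $E_2$ to a smooth sphere in the class
$E_2-x$. By Lemma \ref{l:smooth}, this class contains an irreducible curve. But
$(E_2-x)\cdot E_1=-3$, whereas every irreducible curve has intersection number
at least $-1$ with $E_1$.
\endproof

\section{An invariant of total spaces with three singular fibers}
\label{s:torsion}

To compare two fillings without fixing the boundary, we need to know how
homeomorphisms of $Y$ act on $H_1(Y)$. In the situation of \eqref{eq:unit}, an
arbitrary homeomorphism $M\to M'$ restricts to a homeomorphism of $Y$ which
acts by $\pm\lambda$. This can often be ruled out using Reidemeister torsion,
for which we refer to \cite{Turaev}.

Let $\rho:H_1(Y)\to U(1)$ be a character whose twisted chain complex is
acyclic. The modulus $R(Y,\rho)$ of the torsion is a topological invariant of
the pair $(Y,\rho)$, and it does not change when $\rho$ is inverted. So if $M$
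and $M'$ are homeomorphic, then
\begin{equation}\label{eq:test}
R(Y,\rho^\lambda)=R(Y,\rho).
\end{equation}

\begin{lemma}\label{l:torsion}
Let $\psi=g(d_1)\cdots g(d_k)\Delta^{-2s}$ with $s\ge0$. Let
$e_0,\dots,e_{k+1}$ be non-zero elements of $\Z/N$ such that
$$e_{i-1}+e_{i+1}=d_ie_i\quad(1\le i\le k),\qquad
(e_k,e_{k+1})=(-1)^s(e_0,e_1).$$
Let $\rho$ be the character of $H_1(Y_\psi)$ which sends $(0,-1)$ to
$\zeta^{e_0}$ and $(1,0)$ to $\zeta^{e_1}$, where
$\zeta=\exp(2\pi\sqrt{-1}/N)$. Put $c_i=\cot(\pi e_i/N)$. Then
$$4\,R(Y_\psi,\rho)=\Big|\,2s+k+\sum_{i=1}^kc_ic_{i+1}\Big|,$$
and the complex is acyclic whenever the right-hand side is non-zero.
\end{lemma}

\proof
Choose generators $x,y$ of the fundamental group of the page, based on the
boundary, so that the boundary is $xyx^{-1}y^{-1}$ and
$$a:(x,y)\mapsto(x,yx),\qquad \Delta^{-1}:(x,y)\mapsto(xyx^{-1},x^{-1}).$$
Let $V\simeq\C^2$ be the space of twisted 1-chains of the wedge of the circles
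$x$ and $y$. A loop $z$ defines $[z]\in V$, with $[zz']=[z]+\rho(z)[z']$ and
$\partial[z]=\rho(z)-1$. Let $\beta\in V$ be the chain of the boundary loop; it
spans $\ker\partial$. The twisted cellular complex of the open book is
$$\C\xrightarrow{\ \beta\ }V\xrightarrow{\ \psi_*-1\ }V
\xrightarrow{\ \partial\ }\C .$$
If $\rho(z)\ne1$, put $\hat z=[z]/(\rho(z)-1)$, so that $\partial\hat z=1$.
Then $\psi_*\hat x-\hat x=\kappa\beta$ for some $\kappa\in\C$. Using the basis
$\beta,\hat x$ of both copies of $V$, we see that the complex is acyclic when
$\kappa\neq0$, and that $R(Y_\psi,\rho)=|\kappa|$. (With the opposite
convention for torsion one gets $|\kappa|^{-1}$.)

Suppose that $zz'z^{-1}z'^{-1}$ is the boundary loop and that
$\rho(z),\rho(z')\ne 1$. Then $\beta=(1-\rho(z'))[z]+(\rho(z)-1)[z']$, and
therefore
$$\widehat{zz'z^{-1}}-\hat z=\rho(z)\,(\hat z'-\hat z)
=\frac{-\beta}{(1-\rho(z)^{-1})(1-\rho(z'))}.$$
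Apply this to the images $z,z'$ of $x,y$ under
$g(d_1)\cdots g(d_{i-1})a^{d_i}$. Here $z$ is the image of $x$ under
$g(d_1)\cdots g(d_{i-1})$, and $zz'z^{-1}$ is its image under
$g(d_1)\cdots g(d_i)$. Also $\rho(z)=\zeta^{e_i}$ and
$\rho(z')=\zeta^{e_{i+1}}$. So the factor $g(d_i)$ contributes
$$1+c_ic_{i+1}+\sqrt{-1}\,(c_{i+1}-c_i)$$
to $-4\kappa$. The same formula applies to the remaining factors
$\Delta^{-2s}=g(0)^{2s}$. For these the products of cotangents cancel in pairs,
so the real parts add up to $2s$. The imaginary parts of all the contributions
telescope to zero.
\endproof

\begin{proposition}\label{p:auroux}
The total spaces of the three fibrations in \cite[Example 4.3]{Au} are pairwise
non-homeomorphic. So are those of the three fibrations in
\cite[Example 4.5]{Au}.
\end{proposition}

\proof
In Example 4.3 the monodromy has matrix
$\left(\begin{smallmatrix}9&19\\44&93\end{smallmatrix}\right)$. One total space
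has $H_1=\Z/5$. The other two, $M$ and $M'$, are simply connected and come from
$$\tau_{1,1}\cdot\tau_{8,-3}\cdot\tau_{7,-3}\qquad\text{and}\qquad
\tau_{1,2}\cdot\tau_{3,1}\cdot\tau_{3,-1}.$$
The generators of $H_2$ have $\mu=(3,10,11)$ and $\mu=(6,7,5)$, and both have
square $100$. The map $(p,q)\mapsto 32p+q$ identifies $H_1(Y)$ with $\Z/100$.
The curve $E_3$ meets the filling in a thimble. By \eqref{eq:vi}, its boundary
is the image of the last vanishing cycle under the monodromy, so it is
homologous in $Y$ to that vanishing cycle. Hence $\chi_M(21)=\pm 11$ and
$\chi_{M'}(95)=\pm5$. The first equation gives $\chi_M(95)=\pm45$, so
$\lambda\not\equiv\pm1$.

In Example 4.5 the monodromy has matrix
$\left(\begin{smallmatrix}23&-101\\64&-281\end{smallmatrix}\right)$. The three
factorizations are inequivalent, and the total spaces are simply connected,
with intersection form $\langle-260\rangle$. By Theorem \ref{thm:main}, no two
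of them are homeomorphic relative to the boundary. So again
$\lambda\not\equiv\pm1$ for each pair.

It remains to see that \eqref{eq:test} fails for every square root
$\lambda\not\equiv\pm1$ of $1$. Up to conjugation, the two monodromies are
$$\Delta^4\,b^{-4}ab^{-8}a^2\qquad\text{and}\qquad
\Delta^2\,b^{-1}ab^{-3}ab^{-1}a^2b^{-3}a .$$
Since $g(j+2)=a(a^jb^{-1})a^{-1}$, their inverses are conjugate to
$$g(2)g(10)g(6)\Delta^{-4}\qquad\text{and}\qquad
g(5)g(2)g(3)g(5)g(3)\Delta^{-2}.$$
Inverting the monodromy only reverses the orientation of $Y$. We apply Lemma
\ref{l:torsion} with $(e_1,\dots,e_k)=(7,11,3)$ modulo $100$ in the first case,
and with $(-22,-9,4,21,101)$ modulo $260$ in the second. To the nearest
integer, the values of $4R(Y,\rho^\lambda)$ are as follows.
$$\begin{array}{c|cc}
\lambda \bmod 100&\pm1&\pm49\\ \hline
4R&96&7
\end{array}
\qquad\quad
\begin{array}{c|cccc}
\lambda \bmod 260&\pm1&\pm51&\pm79&\pm129\\ \hline
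4R&66&3&9&6
\end{array}$$
The tables list all square roots of $1$, so \eqref{eq:test} holds only for
$\lambda\equiv\pm1$.
\endproof

In the remaining examples with three singular fibers in \cite[\S4]{Au}, two
fibrations with the same boundary are either complex conjugate or
distinguished by $H_1$. So in each of the examples with three singular fibers
given there, two total spaces are homeomorphic only when the fibrations are
complex conjugate.

\end{document}
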